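\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GS}{\Sigma}
\newcommand{\GO}{\Omega}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

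\begin{document}

\title[The Frankel property via the minimal surface equation]{The Frankel property for $f$-minimal hypersurfaces via the minimal surface equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two properly immersed $f$-minimal hypersurfaces of a complete weighted manifold with $\ric_f\geq K>0$ intersect. Nothing is assumed about their behaviour at infinity, and singularities are allowed. More generally, if $\ric_f\geq0$ and $\liminf_{R\to\infty}R^{-2}\vol_f(B_R)=0$, then two disjoint $f$-minimal hypersurfaces enclose a product slab. The growth condition is optimal, even for constant $f$. The proof combines a Reilly formula for the flux of a minimal graph with cut-off functions whose Hessian is small in $L^1$.
\end{abstract}

\subjclass[2020]{53C42, 53C21}
\maketitle

\section{Basic notation and purpose of the paper}

\subsection{Weighted manifolds}
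Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $m+1\geq2$, without boundary, and $f\in C^\infty(M)$. We write $M_f$ for $M$ equipped with the measure $dv_f=e^{-f}dv$, and we set
\[
\dive_fX=\dive X-\la\nabla f,X\ra,\qquad \Delta_fu=\dive_f\nabla u,\qquad \ric_f=\ric+\Hess f .
\]
The ball of radius $R$ about a fixed origin is $B_R$, and $d\sigma_f$ is the weighted measure of a hypersurface. If an open set has smooth boundary with exterior unit normal $n$, its weighted mean curvature is
\[
H_f=H-\la\nabla f,n\ra,\qquad H=\dive_{\partial}n .
\]
We put $H_f^-=\max\{-H_f,0\}$.

\subsection{$f$-minimal hypersurfaces}
An immersed hypersurface is {\it $f$-minimal} if $\mathbf H+(\nabla f)^\perp=0$, that is, if it is critical for the weighted area. In the Gaussian space, where $M=\rr^{m+1}$, $f=|x|^2/2$ and $\ric_f=1$, these are the self-shrinkers of the mean curvature flow.

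By a {\it generalized $f$-minimal hypersurface} we mean the support $\GS$ of a nonzero rectifiable $m$-varifold which is stationary for the weighted area. The image of a proper $f$-minimal immersion is an example. We only use that $\GS$ is closed and has the following two properties.
\begin{itemize}
\item[(P1)] If $\rho$ is smooth near $z\in\GS$, $|\nabla\rho|\equiv1$, and $\rho|_\GS$ has a local maximum at $z$, then $\Delta_f\rho(z)\leq0$.
\item[(P2)] For every $z\in\GS$ and $r>0$, the set $\GS\cap B_r(z)$ contains a subset of positive $m$-dimensional measure of some $C^1$ hypersurface.
\end{itemize}
Property (P2) follows from rectifiability. Property (P1) is the second derivative test in the smooth case. In general it is the maximum principle of \cite{SoWh,Wh}: the support of a stationary $m$-varifold cannot touch, from the inside, a strictly mean convex boundary. This is applied to $\{\rho\leq\rho(z)\}$ in the metric $e^{-2f/m}g$.

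\subsection{The Frankel property}
T. Frankel \cite{Fr} proved that closed minimal hypersurfaces in positive Ricci curvature always meet; see also \cite{PeWi}. In nonnegative Ricci curvature the alternative to intersection is a product region, by the splitting theorem of R. Ichida and A. Kasue \cite{Ic,Ka}. Weighted versions are due, among others, to G. Wei and W. Wylie \cite{WeWy}, K. Moore and E. Woolgar \cite{MoWo}, and Y. Fujitani and Y. Sakurai \cite{FuSa}. These results need the distance between the hypersurfaces to be attained, which is ensured by compactness of at least one of them.

D. Impera, S. Pigola and M. Rimoldi \cite{IPR} took up the case of two noncompact hypersurfaces. They showed that, when $\ric_f\geq K>0$, two properly embedded, separating, $f$-minimal hypersurfaces cannot lie at positive distance. In the Gaussian space they obtained an actual intersection, under Gaussian lower bounds on the mutual distance and on the width of a tubular neighborhood.

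For the Gaussian space those bounds have since been removed. O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze \cite[Corollary C.4]{CCMS} deduced the Frankel property from Ilmanen's localized avoidance principle. T. H. Colding and W. P. Minicozzi \cite{CoMi} located an intersection point in a fixed ball, and K. Naff and J. J. Zhu \cite{NaZh} gave an explicit radius. These proofs exploit the explicit Hessian of $|x|^2$. A lower bound on $\ric_f$ gives no pointwise substitute for it.

In other noncompact manifolds, the intersection and splitting theorems we know of restrict the dimension or the geometry of the hypersurfaces. For instance, J. M. Espinar and H. Rosenberg \cite{EsRo} treat parabolic hypersurfaces under bounded geometry, and A. Cucinotta and A. Mondino \cite{CuMo} require a parabolic convex boundary component. This leads to the following question.

\begin{problem*}
Can two $f$-minimal hypersurfaces of a complete weighted manifold with $\ric_f\geq K>0$ be disjoint, approaching each other at infinity? If only $\ric_f\geq0$ is assumed, how much volume is needed for a non-product configuration to exist?
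\end{problem*}

\subsection{Purpose of the paper}
We answer both questions.
\begin{itemize}
\item[-] The Frankel property holds in every complete weighted manifold with $\ric_f\geq K>0$; see Theorem \ref{thA}.
\item[-] When $\ric_f\geq0$, the threshold is exactly quadratic volume growth; see Theorems \ref{thB} and \ref{thC}.
\end{itemize}

\section{Disjoint $f$-minimal hypersurfaces: main results}

\begin{theoremA}\label{thA}
Let $M_f$ be complete with $\ric_f\geq K>0$. Then any two generalized $f$-minimal hypersurfaces of $M_f$ intersect. In particular, any two properly immersed $f$-minimal hypersurfaces intersect.
\end{theoremA}

Thus the two intersection theorems of \cite{IPR} hold in every such ambient space, without embeddedness, separation, or any condition on distances and tubular neighborhoods. In the Gaussian space we recover the rectifiable case of \cite[Corollary C.4]{CCMS}. We do not estimate the position of the intersection, as is done there in \cite{CoMi,NaZh}. Frankel's topological application also extends.

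\begin{corollary*}
If $M_f$ is complete with $\ric_f\geq K>0$, then every properly embedded $f$-minimal hypersurface $\GS$ is connected, and $\pi_1(\GS)\to\pi_1(M)$ is onto.
\end{corollary*}

\begin{proof}
By Theorem \ref{thA}, $\GS$ has only one component. The same is true of its preimage in the universal cover, which satisfies the same assumptions. Connectedness of this preimage is equivalent to the asserted surjectivity.
\end{proof}

A complete weighted manifold with $\ric_f\geq K>0$ has finite weighted volume \cite{WeWy}. Hence Theorem \ref{thA} is a special case of the next result.

\begin{theoremA}\label{thB}
Let $M_f$ be complete, with $\ric_f\geq0$ and
\begin{equation}\label{growth}
\liminf_{R\to+\infty}\frac{\vol_f(B_R)}{R^2}=0 .
\end{equation}
Let $\GS_1,\GS_2$ be disjoint generalized $f$-minimal hypersurfaces, and let $\GO$ be a component of $M\setminus(\GS_1\cup\GS_2)$ whose closure meets both. Then $\GO$ is isometric to a product $N\times(0,\ell)$, with $N$ complete and $\ell<+\infty$, and $f$ is constant along the second factor. In particular, this cannot happen if $\ric_f>0$.

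If moreover $\GS_1,\GS_2$ are proper immersions of connected manifolds, then they are totally geodesic and $\partial\GO=\GS_1\cup\GS_2$.
\end{theoremA}

A component $\GO$ as in the statement always exists, because a path from $\GS_1$ to $\GS_2$ has a subarc joining them whose interior avoids both. For constant $f$, Theorem \ref{thB} is a strong half-space theorem for all manifolds with $\ric\geq0$ and subquadratic volume growth, in every dimension.

One might hope that parabolicity of $M_f$ could replace \eqref{growth}. One might also hope that the assumptions are needed only on $\GO$. Neither is true.

\begin{theoremA}\label{thC}
\begin{itemize}
\item[(i)] In every dimension $m+1\geq2$ there is a complete weighted manifold with $\ric_f>0$ and $\vol_f(B_R)=O(R^2)$ which contains two disjoint, properly embedded, $f$-minimal hypersurfaces. In dimension four there is one with $f\equiv0$.
\item[(ii)] There is a complete weighted surface with boundary, with $\ric_f\geq1$ and finite weighted area, whose boundary consists of two $f$-minimal curves.
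\end{itemize}
\end{theoremA}

Our starting point is the method of A. Fraser and M. Li \cite{FL}, localized in \cite{IPR}. It applies the Reilly formula to an $f$-harmonic function $u$ equal to $0$ on $\GS_1$ and to $1$ on $\GS_2$. The energy of $u$ is large where $\GO$ is thin, and this is why \cite{IPR} needs the hypersurfaces to be well separated.

We let $u$ solve the weighted minimal surface equation instead, and we work with its flux $X=\nabla u/\sqrt{1+|\nabla u|^2}$. This field is bounded however thin $\GO$ may be. The price is a term $\la\nabla_XX,\nabla\eta\ra$, with $\eta$ a cut-off, which can no longer be absorbed. A further integration by parts turns it into a term containing $\Hess\eta$, integrated over $\GO$ rather than over $\partial\GO$. The Bochner formula on the whole of $M$ then controls it. Part (ii) of Theorem \ref{thC} shows that some use of the exterior of $\GO$ is unavoidable.

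The remaining sections are arranged as follows.
\begin{itemize}
\item[-] Section \ref{s-reilly} contains the Reilly formula, and Section \ref{s-cutoff} the cut-off functions.
\item[-] In Section \ref{s-solutions} we solve a regularized equation on smooth approximations of $\GO$.
\item[-] In Section \ref{s-limit} we pass to the limit and prove Theorem \ref{thB}.
\item[-] The examples of Theorem \ref{thC} are in Section \ref{s-examples}.
\end{itemize}

\section{A localized Reilly formula for divergence free fields}\label{s-reilly}

The pointwise identity behind the next lemma is classical; see K. Yano \cite{Ya}. For its use with nonlinear functions of a gradient, compare A. Cianchi and V. Maz'ya \cite{CiMa}.

\begin{lemma}\label{l-reilly}
Let $D\subset M$ be open and let $\eta\in C_c^\infty(M)$. Assume that, near $\supp\eta$, the set $D$ has smooth boundary and $X$ is a smooth vector field on $\bar D$ with $\dive_fX=0$ which is normal to $\partial D$. Then
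\begin{multline}\label{reilly}
\int_D\eta\,\big(\tr(\nabla X\circ\nabla X)+\ric_f(X,X)\big)\,dv_f+\int_{\partial D}\eta\,H_f|X|^2\,d\sigma_f\\
=\int_D\big(\Hess\eta(X,X)-|X|^2\Delta_f\eta-\la\nabla|X|^2,\nabla\eta\ra\big)\,dv_f .
\end{multline}
\end{lemma}

\begin{proof}
Commuting derivatives gives, for any vector field,
\[
\dive_f(\nabla_XX)=\tr(\nabla X\circ\nabla X)+\ric_f(X,X)+X(\dive_fX).
\]
Set $\Xi=\eta\nabla_XX-\la X,\nabla\eta\ra X+|X|^2\nabla\eta$. Since $\dive_fX=0$,
\[
\dive_f\Xi=\eta\big(\tr(\nabla X\circ\nabla X)+\ric_f(X,X)\big)-\Hess\eta(X,X)+|X|^2\Delta_f\eta+\la\nabla|X|^2,\nabla\eta\ra .
\]
On $\partial D$ write $X=\lambda n$. The normal components of the last two terms of $\Xi$ cancel, and
\[
\la\nabla_XX,n\ra=\lambda(\dive X-\dive_\partial X)=\lambda\big(\lambda\la\nabla f,n\ra-\lambda H\big)=-H_f|X|^2 .
\]
Thus $\la\Xi,n\ra=-\eta H_f|X|^2$, and \eqref{reilly} follows from the divergence theorem.
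\end{proof}

We shall use the following fields. For a smooth function $u$ and $\delta>0$, put
\begin{equation}\label{flux}
W=\sqrt{1+|\nabla u|^2},\qquad X=(W^{-1}+\delta)\nabla u,\qquad b=W^{-3}+\delta .
\end{equation}

\begin{lemma}\label{l-kato}
In the notation \eqref{flux} we have $|X|\leq1+\delta|\nabla u|$ and
\[
\tr(\nabla X\circ\nabla X)\geq b^2|\Hess u|^2,\qquad \big|\nabla|X|\big|\leq b\,|\Hess u|\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
We have $\nabla X=P\circ\Hess u$, where $P=(W^{-1}+\delta)I-W^{-3}\nabla u\otimes\nabla u$. The eigenvalues $P_i$ of $P$ are $b$ and $W^{-1}+\delta\geq b$. In an orthonormal eigenbasis,
\[
\tr(\nabla X\circ\nabla X)=\sum_{i,k}P_iP_k\,u_{ik}^2\geq b^2|\Hess u|^2 .
\]
Moreover $|X|=s/\sqrt{1+s^2}+\delta s$ with $s=|\nabla u|$, and the derivative of this expression in $s$ is $b$. This gives the other two inequalities.
\end{proof}

\section{Cut-off functions with small Hessian}\label{s-cutoff}

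For $\zeta\in C_c^\infty(M)$ define
\[
\CE(\zeta)=|\Hess\zeta|+|\Delta_f\zeta|+|\nabla\zeta|^2 .
\]
Producing cut-offs by the heat flow is a known device \cite{MoNa}. So is the use of the Bochner formula to approximate in $W^{2,2}$ by test functions \cite{Ba}. We need two facts, both found in \cite[Section 3.2]{BGL}.
\begin{itemize}
\item[-] On a complete weighted manifold, $\Delta_f$ is essentially self-adjoint on $C_c^\infty(M)\subset L^2(dv_f)$.
\item[-] If in addition $\ric_f\geq0$, the heat semigroup $P_t$ satisfies $\sup|\nabla P_t\chi|\leq\sup|\nabla\chi|$ for $\chi\in C_c^\infty(M)$.
\end{itemize}

\begin{lemma}\label{l-cutoff}
Let $M_f$ be complete, with $\ric_f\geq0$ and \eqref{growth}. For every compact $Q\subset M$ and every $\varepsilon>0$ there is $\zeta\in C^\infty_c(M)$ such that
\[
0\leq\zeta\leq1,\qquad \zeta=1\ \text{on }Q,\qquad \int_M\CE(\zeta)\,dv_f\leq\varepsilon .
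\]
\end{lemma}

\begin{proof}
Norms are taken in $L^2(dv_f)$, and $C$ denotes absolute constants. Write $V(r)=\vol_f(B_r)$, and let $R$ minimize $V(r)/r^2$ on $[1,L]$. By \eqref{growth}, $R\to\infty$ and $V(R)/R^2\to0$ as $L\to\infty$. For $L$ large we thus have $Q\subset B_{R/64}$ and, by minimality,
\begin{equation}\label{doubling}
V(R/64)\geq2^{-12}V,\qquad\text{where }V:=V(R).
\end{equation}

Choose $\chi\in C_c^\infty(B_R)$ with $0\leq\chi\leq1$, $\chi=1$ on $B_{R/2}$ and $|\nabla\chi|\leq4/R$. Let $h=P_t\chi$ with $t=2^{-23}R^2$. Since $\|\nabla\chi\|^2\leq16V/R^2$, the spectral theorem gives
\begin{equation}\label{spectral}
\|h\|^2\leq CV,\qquad \|\nabla h\|^2\leq\frac{CV}{R^2},\qquad \|\Delta_fh\|^2\leq\frac{CV}{R^4},
\end{equation}
as well as $\|h-\chi\|^2\leq t\|\nabla\chi\|^2\leq2^{-19}V$.

We claim that $h\geq3/4$ on $B_{R/64}$. Since $|\nabla h|\leq4/R$, the oscillation of $h$ on this ball is at most $1/8$. If $h<3/4$ at one of its points, then $\chi-h>1/8$ on all of it. By \eqref{doubling} this gives $\|h-\chi\|^2\geq2^{-18}V$, a contradiction.

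By essential self-adjointness there are $h_k\in C_c^\infty(M)$ with $h_k\to h$ and $\Delta_fh_k\to\Delta_fh$ in $L^2$. Then also $\nabla h_k\to\nabla h$ in $L^2$. Fix $\phi\in C_c^\infty(M)$ equal to $1$ on $Q$. The functions $h_k+\phi(h-h_k)$ converge in the same way, and they agree with $h$ on $Q$. Hence there is $\tilde h\in C_c^\infty(M)$ which satisfies \eqref{spectral} and is at least $3/4$ on $Q$. Integrating the Bochner formula and using $\ric_f\geq0$ yields
\[
\|\Hess\tilde h\|\leq\|\Delta_f\tilde h\| .
\]

Let $\Phi:\rr\to[0,1]$ be a fixed smooth function, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$, and set $\zeta=\Phi(\tilde h)$. By Chebyshev's inequality, $\vol_f\{\tilde h>1/4\}\leq CV$. Therefore
\[
\int_M\CE(\zeta)\,dv_f\leq C\|\nabla\tilde h\|^2+CV^{1/2}\big(\|\Hess\tilde h\|+\|\Delta_f\tilde h\|\big)\leq\frac{CV}{R^2},
\]
which is less than $\varepsilon$ for $L$ large.
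\end{proof}

\section{Construction of special solutions}\label{s-solutions}

In this section and the next, $M_f$, $\GS_1$, $\GS_2$ and $\GO$ are as in Theorem \ref{thB}. We set $\GS=\GS_1\cup\GS_2$ and $d=\dist(\cdot,\GS)$. We also fix a smooth function $u_0:M\to[0,1]$ which equals $0$ near $\GS_1$ and $1$ near $\GS_2$.

\subsection{The distance function}
On $M\setminus\GS$ the function $d$ is locally semiconcave \cite{MaMe}. By Alexandrov's theorem it has a second order Taylor expansion at almost every point. Since $d$ is linear along a shortest segment to $\GS$, at such a point
\begin{equation}\label{eikonal}
|\nabla d|=1,\qquad \Hess d(\nabla d,\nabla d)=0 .
\end{equation}
The next lemma is the usual Laplacian comparison (cf. \cite{PeWi,WeWy}). We include a proof because $\GS$ may be singular.

\begin{lemma}\label{l-laplace}
If $d$ has a second order Taylor expansion at $x\in\GO$, then $\Delta_fd(x)\leq0$.
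\end{lemma}

\begin{proof}
Let $\gamma:[0,l]\to M$ be a unit speed segment from $z\in\GS$ to $x$, with $l=d(x)$. For $\tau>0$, let $\psi_\tau$ be a smooth function with the same value and gradient as $d$ at $x$, and with Hessian $\Hess d(x)-\tau g$ there. Near $x$ we have $\psi_\tau\leq d$. Hence $d\geq l$ on a small piece $S_\tau$ of the hypersurface $\{\psi_\tau=l\}$ around $x$.

It follows that $\gamma$ is a shortest path from $z$ to $S_\tau$. So its index form $I_\tau$, on normal fields $J$ with $J(0)=0$, is nonnegative for every $\tau>0$. Now
\[
I_\tau(J)=I_{\tau/2}(J)+\tfrac\tau2|J(l)|^2 ,
\]
and a null vector of $I_\tau$ is an $S_\tau$-Jacobi field, which vanishes identically if $J(l)=0$. Therefore $I_\tau$ is positive definite, and $S_\tau$ has no focal point on $\gamma([0,l])$.

The normal exponential map of $S_\tau$ thus defines, near $\gamma([0,l])$, a smooth function $\rho$ with $|\nabla\rho|=1$, $\rho=l$ on $S_\tau$ and $\rho(\gamma(t))=t$. A point $y\in\GS$ near $z$ is joined to $S_\tau$ by a segment of length $l-\rho(y)$. Since $d\geq l$ on $S_\tau$, we get $\rho(y)\leq0=\rho(z)$. By (P1), $\Delta_f\rho(z)\leq0$. Along $\gamma$ the Bochner formula gives
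\[
\tfrac{d}{dt}\Delta_f\rho=-|\Hess\rho|^2-\ric_f(\gamma',\gamma')\leq0 .
\]
Using \eqref{eikonal}, we conclude that $\Delta_fd(x)-m\tau=\Delta_f\rho(x)\leq0$. Let $\tau\to0$.
\end{proof}

\subsection{Approximation by almost mean convex domains}

\begin{lemma}\label{l-smoothing}
For all $R,\varepsilon>0$ there is an open set $D\subset\GO\cap B_R$ such that:
\begin{itemize}
\item[(a)] $D$ contains $\{x\in\GO\cap B_R:d(x)\geq\varepsilon\}$;
\item[(b)] $D$ has smooth boundary in $B_R$, and $d<\varepsilon$ on $\partial D\cap B_R$;
\item[(c)] $\int_{\partial D\cap B_R}H_f^-\,d\sigma_f\leq\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $A=\{x\in\bar\GO\cap\bar B_R:d(x)\geq\varepsilon/8\}$ is a compact subset of $\GO$. Mollify $d$ in finitely many charts covering $A$, and patch with a fixed partition of unity. This gives smooth functions $d_k$ near $A$ which converge uniformly to $d$. As $d$ is Lipschitz and semiconcave,
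\[
|\nabla d_k|\leq C,\qquad \Hess d_k\leq Cg\qquad\text{on }A,
\]
with $C$ independent of $k$. Moreover $\nabla d_k\to\nabla d$ and $\Hess d_k\to\Hess d$ at each point where $d$ has a second order Taylor expansion.

Where $\nabla d_k\neq0$, set
\[
n_k=-\frac{\nabla d_k}{|\nabla d_k|},\qquad e_k=\big(\Delta_fd_k-\Hess d_k(n_k,n_k)\big)^+,
\]
and set $e_k=0$ elsewhere. The functions $e_k$ are uniformly bounded on $A$. They tend to $0$ almost everywhere, by \eqref{eikonal} and Lemma \ref{l-laplace}. Hence $\int_Ae_k\,dv_f\to0$.

Take $k$ so large that $|d_k-d|<\varepsilon/8$ on $A$. For each regular value $c\in(\varepsilon/4,\varepsilon/2)$ of $d_k$, the set $D_c=\{x\in A\cap B_R:d_k(x)>c\}$ is open and satisfies (a) and (b). On $\partial D_c\cap B_R$ the exterior normal is $n_k$, and $H_f^-=e_k/|\nabla d_k|$. By Sard's theorem and the coarea formula,
\[
\int_{\varepsilon/4}^{\varepsilon/2}\Big(\int_{\partial D_c\cap B_R}H_f^-\,d\sigma_f\Big)dc\leq\int_Ae_k\,dv_f .
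\]
So (c) holds for $k$ large and a suitable $c$.
\end{proof}

\subsection{Solutions with small Hessian}
The parameter $\delta$ in \eqref{flux} makes the equation $\dive_fX=0$ uniformly elliptic. The Dirichlet problem is then solvable whatever the sign of the boundary curvature.

\begin{proposition}\label{p-solutions}
For every integer $j\geq1$ there are an open set $D_j\subset\GO$, a number $\delta_j>0$ and a function $u_j$ with the following properties, where $W_j$ and $X_j$ are defined by \eqref{flux}.
\begin{itemize}
\item[(a)] $D_j$ contains $\{x\in\GO\cap B_j:d(x)\geq1/j\}$ and has smooth boundary in $B_j$.
\item[(b)] $u_j$ is smooth on $\bar D_j\cap B_j$, $0\leq u_j\leq1$, $\dive_fX_j=0$ in $D_j$, and $u_j=u_0$ on $\partial D_j\cap B_j$.
\item[(c)] $\displaystyle\int_{D_j\cap B_j}\big(W_j^{-6}|\Hess u_j|^2+\delta_j^2|\nabla u_j|^2\big)\,dv_f\leq2^{-j}$.
\end{itemize}
\end{proposition}

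\begin{proof}
We choose, in this order, a cut-off, a domain and $\delta$.

By Lemma \ref{l-cutoff}, take $\zeta$ equal to $1$ on $\bar B_j$ with $\int\CE(\zeta)\,dv_f\leq2^{-j-9}$. Choose $R>j$ with $\supp\zeta\subset B_R$. Let $\varepsilon\leq2^{-j-9}$ be so small that $u_0$ is locally constant on $\{d<\varepsilon\}\cap B_R$, and let $D$ be given by Lemma \ref{l-smoothing}. From now on $C$ may depend on these choices, but not on $\delta\in(0,1]$.

Let $u$ minimize the strictly convex, coercive functional
\[
\int_D\Big(\sqrt{1+|\nabla u|^2}+\frac\delta2|\nabla u|^2\Big)dv_f
\]
on $u_0+W_0^{1,2}(D)$. Truncation shows that $0\leq u\leq1$, and comparison with $u_0$ gives
\begin{equation}\label{energy}
\delta^2\int_D|\nabla u|^2dv_f\leq C\delta .
\end{equation}
The Euler--Lagrange equation is $\dive_fX=0$. It is uniformly elliptic, in divergence form, with smooth coefficients and linear growth in $\nabla u$. Bounded weak solutions of such equations are $C^{1,\alpha}$ in the interior, and up to smooth boundary portions carrying smooth Dirichlet data \cite{Li}. By Schauder theory $u$ is smooth on $\bar D\cap B_R$. Since $u$ is locally constant on $\partial D\cap B_R$, the field $X$ is normal there.

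Set $I=\int_D\zeta^2b^2|\Hess u|^2dv_f$. Apply Lemma \ref{l-reilly} with $\eta=\zeta^2$. By Lemma \ref{l-kato} and $\ric_f\geq0$,
\begin{multline*}
I\leq\int_{\partial D}\zeta^2H_f^-|X|^2d\sigma_f+\int_D|X|^2\big(|\Hess\zeta^2|+|\Delta_f\zeta^2|\big)dv_f\\
+4\int_D\zeta|\nabla\zeta|\,|X|\,b\,|\Hess u|\,dv_f .
\end{multline*}
The last term is at most $\frac12I+8\int_D|X|^2|\nabla\zeta|^2dv_f$. Hence
\begin{equation}\label{half}
\tfrac12I\leq\int_{\partial D}\zeta^2H_f^-|X|^2d\sigma_f+12\int_D|X|^2\,\CE(\zeta)\,dv_f .
\end{equation}

Let $\varphi=(|X|-1)^+$, so that $|X|^2\leq2+2\varphi^2$. By Lemma \ref{l-kato} and \eqref{energy}, we have $|\nabla\varphi|\leq b|\Hess u|$ and $\int_D\varphi^2dv_f\leq C\delta$. The boundary $\partial D$ is smooth near the compact set $\supp\zeta$, so the trace inequality gives
\[
2\int_{\partial D}H_f^-(\zeta\varphi)^2d\sigma_f\leq\frac18\int_D|\nabla(\zeta\varphi)|^2dv_f+C\int_D(\zeta\varphi)^2dv_f\leq\frac14I+C\delta .
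\]
Inserting this in \eqref{half}, we obtain
\[
I\leq8\int_{\partial D\cap B_R}H_f^-\,d\sigma_f+96\int_M\CE(\zeta)\,dv_f+C\delta\leq2^{-j-2}+C\delta .
\]
Recall that $b\geq W^{-3}$ and that $\zeta=1$ on $B_j$. In view of \eqref{energy}, the choice $D_j=D$, $u_j=u$, $\delta_j=\delta$ has all the required properties once $\delta$ is small.
\end{proof}

\section{Passage to the limit and proof of Theorem \ref{thB}}\label{s-limit}

Every compact subset of $\GO$ lies in $D_j\cap B_j$ for $j$ large. We pass to subsequences without changing notation.

\subsection{The gradients converge to a parallel field}
Consider the bounded quantities
\[
\theta_j=W_j^{-1}|\nabla u_j|,\qquad Y_j=W_j^{-3}\nabla u_j .
\]
They satisfy
\begin{equation}\label{theta}
|\nabla\theta_j|\leq W_j^{-3}|\Hess u_j|,\qquad |\nabla Y_j|\leq4W_j^{-3}|\Hess u_j| .
\end{equation}
By Proposition \ref{p-solutions}(c), these derivatives tend to zero in $L^2_{\rm loc}(\GO)$. Since $\GO$ is connected, Rellich's theorem shows that $\theta_j$ converges to a constant $\theta\in[0,1]$ and $Y_j$ to a parallel field. The convergence holds in $L^2_{\rm loc}(\GO)$ and almost everywhere.

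Let $0\leq\phi\in C_c^\infty(\GO)$ and test the equation with $\phi u_j$. This gives
\[
\int\phi\,(|\nabla u_j|-1)\,dv_f\leq\int\phi\la X_j,\nabla u_j\ra\,dv_f\leq\int(1+\delta_j|\nabla u_j|)\,|\nabla\phi|\,dv_f\leq C(\phi).
\]
Thus $u_j$ is bounded in $W^{1,1}_{\rm loc}(\GO)$, and we may assume that $u_j\to u$ almost everywhere, with $0\leq u\leq1$. By Fatou's lemma the same bound excludes $\theta=1$. Consequently, almost everywhere in $\GO$,
\[
\nabla u_j=W_j^3Y_j\to Z,
\]
where $Z$ is a parallel field of length $p=\theta/\sqrt{1-\theta^2}$. Finally, $\delta_j\nabla u_j\to0$ in $L^2_{\rm loc}$, so $X_j\to Z/\sqrt{1+p^2}$ in $L^2_{\rm loc}$. Hence $\dive_fZ=0$, which means that
\begin{equation}\label{Zf}
\la\nabla f,Z\ra=0 .
\end{equation}

\subsection{The limit function and its boundary values}
We must exclude that $\nabla u_j$ concentrates, either inside $\GO$ or at its boundary. For a unit vector $v$ based at $x\in\GO$, let $\gamma_v$ be the geodesic with initial velocity $v$. Let $T\in(0,\infty]$ be its first exit time from $\GO$, and $T_j\leq T$ its first exit time from $D_j$. By Proposition \ref{p-solutions}(a), $T_j\to T$.

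Let $G_j$ be equal to $W_j^{-6}|\Hess u_j|^2$ on $D_j\cap B_j$ and to zero elsewhere. By Proposition \ref{p-solutions}(c), $\sum_jG_j\in L^1(M,dv_f)$. The geodesic flow preserves the Liouville measure. So, by Fubini's theorem, almost every $v$ has the following properties:
\begin{itemize}
\item[-] $\int_0^LG_j(\gamma_v(t))\,dt\to0$ for every finite $L$;
\item[-] $u_j\to u$ and $\nabla u_j\to Z$ at $x$, and at $\gamma_v(t)$ for almost every $t\in(0,T)$.
\end{itemize}
Fix such a $v$ and a finite $L$. By \eqref{theta} and the Cauchy--Schwarz inequality, the oscillation of $\theta_j\circ\gamma_v$ on $[0,\min\{T_j,L\}]$ tends to zero. Since $\theta_j(x)\to\theta<1$, the functions $|\nabla u_j|\circ\gamma_v$ are uniformly bounded on these intervals for $j$ large. We may therefore integrate along $\gamma_v$ and use dominated convergence. As $\la Z,\gamma_v'\ra$ is constant, we find
\begin{equation}\label{interior}
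u(\gamma_v(t))=u(x)+t\la Z,v\ra\qquad\text{for a.e. }t\in(0,T).
\end{equation}
If $T<\infty$, then $u_j(\gamma_v(T_j))=u_0(\gamma_v(T_j))$ for $j$ large, and the same argument gives
\begin{equation}\label{boundary}
u_0(\gamma_v(T))=u(x)+T\la Z,v\ra .
\end{equation}

On a small convex ball of $\GO$, the parallel field $Z$ is the gradient of a smooth function. By \eqref{interior} and polar coordinates, $u$ differs from this function by a constant almost everywhere. So we may regard $u$ as a smooth function on $\GO$ with $\nabla u=Z$.

Now let $z\in\partial\GO\cap\GS_1$. Take $r$ so small that $B_{3r}(z)$ is strongly convex and misses $\GS_2$. By (P2), $\GS_1\cap B_r(z)$ contains a subset $A$ of positive measure of a $C^1$ hypersurface $S$. By Fubini's theorem, for almost every $x\in\GO\cap B_r(z)$ the segment from $x$ to $y$ is transversal to $S$ at $y$ for almost every $y\in A$. By the area formula, the initial directions of these segments form a set of positive measure.

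For such a direction we have $T<2r$ and $\gamma_v(T)\in\GS_1$. Then \eqref{boundary} gives $u(x)\leq2pr$. By continuity this holds on all of $\GO\cap B_r(z)$. Letting $r\to0$, and arguing in the same way at $\GS_2$, we conclude that $u$ extends continuously to $\bar\GO$ with
\begin{equation}\label{values}
u=0\ \text{ on }\partial\GO\cap\GS_1,\qquad u=1\ \text{ on }\partial\GO\cap\GS_2 .
\end{equation}
Both sets are nonempty, so $u$ is not constant and $p>0$.

\subsection{The splitting}
The integral curves of $Z/p$ are unit speed geodesics along which $u$ increases at rate $p$. Since $0\leq u\leq1$ and $M$ is complete, each of them reaches $\partial\GO$ in finite time in both directions. By \eqref{values}, it starts on $\GS_1$, ends on $\GS_2$, and has length $\ell=1/p$.

The level set $N=u^{-1}(1/2)\subset\GO$ is a totally geodesic hypersurface. It is closed in $M$ by \eqref{values}, hence complete. As $Z$ is parallel, the map
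\[
F:N\times\rr\to M,\qquad F(y,t)=\exp_y\big((t-\ell/2)Z/p\big),
\]
restricts to an isometry from $N\times(0,\ell)$ onto $\GO$. By \eqref{Zf}, $f\circ F$ is independent of $t$ there. In particular $\ric_f(Z,Z)=0$ on $\GO$. This proves the first part of Theorem \ref{thB}, and with it Theorem \ref{thA}.

By continuity, $F$ pulls $g$ back to the product metric on $N\times[0,\ell]$. Hence $F(\cdot,0)$ is a totally geodesic, $f$-minimal immersion with image in $\GS_1$. It is proper, because $N$ is closed in $M$ and $\dist(y,F(y,0))\leq\ell/2$.

Suppose now that $\GS_1$ is a proper immersion of a connected manifold. Near a point $F(y,0)$ we use $F$ as a chart. Any sheet of $\GS_1$ through this point avoids $\GO$, so it lies locally in $\{t\leq0\}$. By the strong maximum principle it coincides locally with $\{t=0\}$. The preimage of $F(N\times\{0\})$ under the immersion is therefore open, closed and nonempty. So $\GS_1=F(N\times\{0\})$ is totally geodesic and contained in $\partial\GO$. The same argument applies to $\GS_2$, and the proof of Theorem \ref{thB} is complete. \qed

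\begin{remark}
Lemma \ref{l-laplace} uses (P1) only when $\nabla\rho(z)$ points into $\GO$. The proof therefore also shows that, if $M_f$ is as in Theorem \ref{thB}, every domain with smooth disconnected boundary and $H_f\geq0$ is a product $N\times(0,\ell)$. This is the Ichida--Kasue splitting with no compactness assumption on the boundary.
\end{remark}

\section{Examples and proof of Theorem \ref{thC}}\label{s-examples}

The first example is a doubly warped product of the type introduced by P. Nabonnand \cite{Na}. The exponents are tuned to give quadratic growth.

\begin{example}[Constant weight]\label{e1}
On $\rr^3\times\sph^1$ take $f\equiv0$ and
\[
g=dr^2+a^2g_{\sph^2}+h^2dt^2,\qquad a=r(1+r^2)^{-1/5},\qquad h=(1+r^2)^{-1/10}.
\]
This metric is smooth and complete. Its Ricci tensor is diagonal. The eigenvalues in the radial and circle directions are
\[
-\frac{2a''}{a}-\frac{h''}{h}=\frac{65+6r^2}{25(1+r^2)^2},\qquad -\frac{(a^2h')'}{a^2h}=\frac{3}{5(1+r^2)^2}.
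\]
Since $0<a'\leq1$ and $h'\leq0$, the eigenvalue along $\sph^2$ is
\[
\frac{1-a'^2}{a^2}-\frac{a'h'}{ah}-\frac{a''}{a}\geq-\frac{a''}{a}=\frac{30+6r^2}{25(1+r^2)^2}.
\]
Thus $\ric>0$. Since $a^2h\leq r$, the volume of $B_R$ is $O(R^2)$. The hypersurfaces $\{t=\mathrm{const}\}$ are totally geodesic, properly embedded and pairwise disjoint.
\end{example}

\begin{example}[All dimensions]\label{e2}
Let $B(s)=\log(1+e^s)$ and $\sigma=B'\in(0,1)$. Let $h>0$ solve $h'/h=-\sigma^2/(2B)$. On $\rr\times\sph^1$ take
\[
g=ds^2+h^2dt^2,\qquad e^{-f}=B/h .
\]
The metric is complete and $dv_f=B\,ds\,dt$, so $\vol_f(B_R)=O(R^2)$. The tensor $\ric_f$ is diagonal, with eigenvalues
\[
f''-\frac{h''}{h}=\frac{B'^2-BB''-\sigma^4/4}{B^2},\qquad \frac{f'h'-h''}{h}=\frac{\sigma\sigma'}{B}>0 .
\]
The first one is also positive. Indeed, with $x=e^s$,
\[
B'^2-BB''=\frac{x}{(1+x)^2}\big(x-\log(1+x)\big)\geq\frac{x}{(1+x)^2}\cdot\frac{x^2}{2(1+x)}=\frac{\sigma^3}{2}.
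\]
The lines $\{t=\mathrm{const}\}$ are $f$-minimal, properly embedded and pairwise disjoint. Taking the product with a Gaussian space preserves all these properties, which gives an example in every dimension.
\end{example}

Examples \ref{e1} and \ref{e2} prove part (i) of Theorem \ref{thC}. Shortening the circle makes the constant in $O(R^2)$ as small as we like, so the zero in \eqref{growth} cannot be replaced by any positive constant. The last example proves part (ii).

\begin{example}[A strip]
For $\varepsilon>0$ let
\[
h(s)=\varepsilon e^{-s^4}(1+s^2)^{-3/2},\qquad \kappa(s)=2+12s^2+\frac{h''}{h}.
\]
The functions $\kappa$ and $h'/h$ are rational and do not depend on $\varepsilon$. On $\rr\times[-1,1]$ take
\[
g=J^2ds^2+h^2dt^2,\qquad J=e^{-\kappa h^2t^2/2},\qquad f=-s^4+\log J .
\]
Since $J$ is bounded away from zero, the metric is complete. The weighted length element of the lines $\{t=\mathrm{const}\}$ is $Je^{-f}ds=e^{s^4}ds$. It does not depend on $t$, so all these lines are $f$-minimal. The measure $dv_f=\varepsilon(1+s^2)^{-3/2}ds\,dt$ is finite.

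Let $e_1=J^{-1}\partial_s$ and $e_2=h^{-1}\partial_t$. Write $\approx$ for equality up to terms bounded by $h$ times a fixed polynomial in $s$. Such terms are $O(\varepsilon)$ uniformly on the strip. The Gauss curvature is
\[
-\frac1{Jh}\Big(\partial_s\frac{h'}{J}+\partial_t\frac{J_t}{h}\Big)\approx\kappa-\frac{h''}{h},
\]
and the Hessian of $f$ is given by
\[
\Hess f(e_1,e_1)\approx-12s^2,\qquad \Hess f(e_1,e_2)\approx0,\qquad \Hess f(e_2,e_2)\approx-\kappa-4s^3\frac{h'}{h}.
\]
Hence $\ric_f(e_1,e_1)\approx2$, $\ric_f(e_1,e_2)\approx0$, and
\[
\ric_f(e_2,e_2)\approx-\frac{h''+4s^3h'}{h}=\frac{12s^4+3}{(1+s^2)^2}\geq2 .
\]
Therefore $\ric_f\geq1$ for $\varepsilon$ small.
\end{example}

\end{document}
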